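\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\uk}{\underline{\kappa}}

\begin{document}

\title{Global Convergence and Sharp Rates of Nonoverlapping\\
Schwarz Waveform Relaxation for Semilinear Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonoverlapping Schwarz waveform relaxation algorithm of Halpern
and Szeftel for the semilinear wave equation, which was known to converge in
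one dimension and for short times. We prove convergence on the whole lifespan
of the solution: for any nonlinearity if the initial guess is accurate, for any
guess if the nonlinearity is Lipschitz or defocusing, and with no restriction
after a cut-off which acts during finitely many iterations only. Two examples
show that the unmodified algorithm can fail. The error decays like
$\sigma^k/k!$ in general, and like $\sigma^{2k}/(2k)!$ with the nonlinear
transmission conditions. We compute $\sigma$, prove a matching lower bound
under a sign condition, and deduce that these conditions are optimal in their
class. We finally obtain global convergence for Lipschitz decompositions in any
dimension, and for the discrete algorithm.
\end{abstract}

%=================================================================
\section{Introduction}
%=================================================================

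Schwarz waveform relaxation treats an evolution problem by splitting the
spatial domain, computing in every subdomain over a whole time window, and
passing traces to the neighbours before starting again. Its speed is decided by
the transmission conditions. For the linear wave equation in one dimension, the
operators $\partial_t\pm\partial_x$ are transparent and give the solution after
finitely many iterations \cite{GHN}. The two-dimensional case is studied in
\cite{GH}, and the damped equation in \cite{CCMG}, where the convergence factor
is optimized numerically. For semilinear heat equations, a common existence
time for the iterates and convergence up to that time are obtained in
\cite{Tran}.

For semilinear waves the closest work is that of Halpern and Szeftel \cite{HS}.
They use the operators $\partial_tu\pm\partial_xu+g^\pm(u)$, and single out a
choice of $g^\pm$ coming from the absorbing conditions of \cite{Sz}. Their main
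result \cite[Theorem 4.3]{HS} is that, in one dimension and for data in
$H^2_0\times H^1_0$, the iterates converge on a sufficiently short interval
$(0,T_1)$. It gives no rate, and it does not distinguish between the choices of
$g^\pm$. Their experiments suggest much more, namely fast convergence on long
intervals and optimality of their choice. We know of no later proof of either
fact. Our purpose is to determine when the algorithm converges up to the
lifespan $T^*$ of the solution, and how fast.

In Section 2, we recall the algorithm and write it in variables for which the
transmission conditions are linear. The subproblems are solved in Section 3.

In Section 4, we prove that the iterates converge as soon as they are bounded.
This holds for every $T<T^*$ if the guess is accurate, and for every guess
after a cut-off which needs no knowledge of the solution. The theorem of
\cite{HS} is a special case. We also show that unconditional convergence of the
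unmodified algorithm is false.

In Section 5, we find the rate and prove the optimality observed in \cite{HS}.
The upper bound uses exponential weights tuned to the iteration number, a
device which is developed for the heat equation in \cite{AGK}. The lower bound
follows Nevanlinna's principle \cite{Nev} that superlinear convergence is
measured by the growth of the resolvent as an entire function.

In Section 6, we treat any space dimension, a question left open in \cite{HS},
as well as defocusing equations with an arbitrary guess. The proof combines the
telescoping energy argument of Lions \cite{Lions}, used for waves in
\cite{GHN,HS,LL}, with a relative energy as in weak--strong uniqueness
\cite{Struwe}. In Section 7, we remove the extra hypothesis from the discrete
convergence theorem of \cite{HS}.

\medskip\noindent\textbf{Remark} The factorial rates are one-dimensional
results. In higher dimensions we prove uniform convergence in the energy norm
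and square summability of the errors, but no faster decay.

%=================================================================
\section{Problem Description}
%=================================================================

With $\partial_\pm=\partial_t\pm\partial_x$, the equation is
\begin{equation}\label{eq:wave}
\partial_+\partial_-u=f(u,\partial_tu,\partial_xu),\qquad
u(\cdot,0)=p,\quad \partial_tu(\cdot,0)=q,
\end{equation}
where $f$ is smooth, $p\in C^1[a,b]$ and $q\in C^0[a,b]$. Until Section 6, a
solution is a function which is $C^1$ up to the boundary and satisfies
\eqref{eq:wave} in the sense of distributions.

\subsection{The Boundary Operators}

Given smooth functions $g^\pm$, we set $\cB^\pm u=\partial_\pm u+g^\pm(u)$. The
function to be computed is the maximal solution $\bar u$ of \eqref{eq:wave} on
$(a,b)$ with $\cB^-\bar u(a,\cdot)=\cB^+\bar u(b,\cdot)=0$. We assume that the
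data satisfy these two conditions at $t=0$, and we call $T^*\in(0,\infty]$ the
lifespan of $\bar u$. When $f=f_1(u)+f_2(u)\partial_tu+f_3(u)\partial_xu$, the
\emph{nonlinear transmission conditions} of \cite{HS,Sz} are given by
\begin{equation}\label{eq:gstar}
g_*^\pm(u)=-\int_0^u\alpha^\mp(\xi)\,d\xi,\qquad \alpha^\pm=\tfrac12(f_2\pm f_3).
\end{equation}

\subsection{The Algorithm}

Let $a=a_1<\dots<a_{I+1}=b$, $I\ge2$, and $\Omega_i=(a_i,a_{i+1})$. The
interfaces are $a_2,\dots,a_I$. We denote by $\ell$ the smallest distance
between two interfaces, with $\ell=\infty$ if $I=2$. An initial guess is a
family of continuous functions $h_i^{\pm,0}$, $2\le i\le I$, such that
$h_i^{\pm,0}(0)=(q\pm p'+g^\pm(p))(a_i)$. For $k\ge1$, the function $u_i^k$
solves \eqref{eq:wave} in $\Omega_i$ with
\begin{equation}\label{eq:algo}
\cB^-u_i^k(a_i,\cdot)=h_i^{-,k-1},\qquad \cB^+u_i^k(a_{i+1},\cdot)=h_{i+1}^{+,k-1},
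\end{equation}
where $h_1^{-,k}=h_{I+1}^{+,k}=0$. The new data are
\[
h_i^{+,k}=\cB^+u_i^k(a_i,\cdot),\qquad h_i^{-,k}=\cB^-u_{i-1}^k(a_i,\cdot),\qquad 2\le i\le I .
\]

\subsection{Characteristic Variables}

If $u$ is a solution, then $U=(u,U^+,U^-)$, with $U^\pm=\cB^\pm u$, satisfies
\begin{equation}\label{eq:sys}
\partial_tu=N^0(U),\qquad \partial_\mp U^\pm=N^\pm(U),
\end{equation}
where
\[
N^0=\tfrac12\bigl(U^++U^--g^+(u)-g^-(u)\bigr),\qquad
N^\pm=f+(g^\pm)'(u)\bigl(U^\mp-g^\mp(u)\bigr),
\]
and the arguments of $f$ are recovered from $\partial_\pm u=U^\pm-g^\pm(u)$.
Each subdomain thus receives the incoming component of $U$ and returns the
outgoing one. The coupling between the two directions is
\begin{equation}\label{eq:coupling}
\frac{\partial N^\pm}{\partial U^\mp}
=\frac12\Bigl(\frac{\partial f}{\partial u_t}\mp\frac{\partial f}{\partial u_x}\Bigr)+(g^\pm)'(u).
\end{equation}
It vanishes identically for the choice \eqref{eq:gstar}.

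For $T<T^*$ the errors are $E^k=U^k-\bar U$ in the subdomains and
$\eta_i^{\pm,k}=h_i^{\pm,k}-\bar U^\pm(a_i,\cdot)$ on the interfaces. They
vanish at $t=0$, and we extend them by zero for $t<0$. We write
$Vy(t)=\int_0^ty$, and $\|y\|_\lambda=\sup e^{-\lambda t}|y|$, the supremum
being over $t\le T$, all points and all components. We put
$\|\cdot\|=\|\cdot\|_0$. On bounded sets, $\|E^k\|$ is equivalent to
$\|u^k-\bar u\|_{C^1}=\max_i\|u_i^k-\bar u\|_{C^1(\overline\Omega_i\times[0,T])}$.

%=================================================================
\section{Well-posedness for the Subproblems}
%=================================================================

\begin{lemma}\label{lem:wp}
Let $(a_-,a_+)\subset(a,b)$, and let $h^\pm$ be continuous, with
$h^\pm(0)=(q\pm p'+g^\pm(p))(a_\pm)$. Problem \eqref{eq:wave} with
$\cB^\pm u(a_\pm,\cdot)=h^\pm$ has a unique maximal solution, which continues
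as long as it is bounded in $C^1$. There is no blow-up if $f$ and $g^\pm$ are
globally Lipschitz.
\end{lemma}

\begin{proof}
We begin with the Lipschitz case. Given $v\in C^1$ with initial data $p,q$, we
solve $\partial_\mp r^\pm=f(v,\partial_tv,\partial_xv)$ along the
characteristics, with $r^\pm=q\pm p'$ at $t=0$ and $r^\pm=h^\pm-g^\pm(v)$ at
$x=a_\pm$. The functions $r^\pm$ are continuous. For $u=p+\frac12V(r^++r^-)$ we
have $\partial_t(2\partial_xu-r^++r^-)=0$, so that $u\in C^1$ and
$\partial_\pm u=r^\pm$. The solutions are the fixed points of $v\mapsto u$.
Integration along a characteristic gains a factor $1/\lambda$ in
$\|\cdot\|_\lambda$, and
$\|v_1-v_2\|_\lambda\le\lambda^{-1}\|\partial_t(v_1-v_2)\|_\lambda$. The map is
therefore a contraction in the weighted $C^1$ norm for large $\lambda$. In
general we cut off $f$ and $g^\pm$ outside larger and larger balls. By
uniqueness, the corresponding solutions agree until they leave the smaller ball.
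\end{proof}

%=================================================================
\section{Convergence of the Algorithm}
%=================================================================

\subsection{Convergence on the Whole Lifespan}

\begin{lemma}\label{lem:basic}
Suppose that $|N(U^k)-N(\bar U)|\le L|E^k|$ up to time $T<T^*$, with $L>0$ and
the maximum norm on $\R^3$. Then for $\lambda\ge2L$,
\begin{equation}\label{eq:basic}
\|E^k\|_\lambda\le2\|\eta^{k-1}\|_\lambda,\qquad
\|\eta^k\|_\lambda\le\Bigl(e^{-\lambda\ell}+\frac{2L}\lambda\Bigr)\|\eta^{k-1}\|_\lambda .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sys}, each component of $E^k$ is the sum of its value at the foot
of a characteristic and of an integral whose weighted norm is at most
$L\|E^k\|_\lambda/\lambda$. The value at the foot is either zero or an earlier
value of $\eta^{k-1}$, which gives the first bound. For an outgoing trace, the
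foot can carry a nonzero value only if it lies on another interface. The delay
is then at least $\ell$, which gives the second bound.
\end{proof}

We next define the \emph{algorithm with cut-off}. At step $k$, both in the
subproblems and in the update, it uses smooth functions $f_k,g_k^\pm$ in place
of $f,g^\pm$. They coincide with $f,g^\pm$ when all arguments are at most $M_k$
in modulus, and
\begin{equation}\label{eq:cut}
\|(p,q,p')\|_\infty\le M_k\to\infty,\qquad
|\nabla f_k|,\ |(g_k^\pm)'|,\ |(g_k^\pm)''|\le K_k,\qquad K_k^2=o(k),
\end{equation}
with $K_k\ge1$ nondecreasing. Such functions always exist, since $M_k$ may grow
as slowly as we wish. They depend neither on $\bar u$ nor on $T$. As in
\cite{HS}, $V_2$ is the space of functions whose derivatives of order at most
two lie in $L^\infty(0,T;L^2(\Omega_i))$ for each $i$.

\begin{theorem}\label{th:conv}
\begin{enumerate}
\item[(i)] If the iterates are defined on $[0,T]$ and bounded in $C^1$, then
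$T<T^*$ and $u^k\to\bar u$ in $C^1$.
\item[(ii)] For every $T<T^*$ there is $\eps_T>0$, nonincreasing in $T$, such
that the iterates are defined on $[0,T]$ and converge whenever
$\|\eta^0\|\le\eps_T$.
\item[(iii)] For every initial guess and every $T<T^*$, the algorithm with
cut-off converges to $\bar u$ in $C^1$, and after finitely many steps the
cut-off is inactive on $[0,T]$. No cut-off is needed if $\nabla f$, $(g^\pm)'$
and $(g^\pm)''$ are bounded.
\item[(iv)] If moreover $p\in H^2$, $q\in H^1$ and $h_i^{\pm,0}\in H^1$, then in
all these cases, for large $k$,
\[
\|u^k-\bar u\|_{V_2}\le C\max_{k-I<j\le k}\|u^j-\bar u\|_{C^1}.
\]
\end{enumerate}
\end{theorem}

For a given guess, $\|\eta^0\|\to0$ as $T\to0$. Parts (ii) and (iv) therefore
contain \cite[Theorem 4.3]{HS}. Defocusing equations are treated in Corollary
\ref{cor:defoc}.

\begin{proof}
(i) Let $T'\le T$ and $T'<T^*$. On $[0,T']$, Lemma \ref{lem:basic} holds with
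the same $L$ for all $k$, and a large $\lambda$ gives convergence to $\bar u$.
Thus $\bar u$ inherits the bound of the iterates, uniformly in $T'$. By Lemma
\ref{lem:wp} we have $T^*>T$, and we may take $T'=T$.

(ii) Let $L$ be the Lipschitz constant of $N$ on $\{|U|\le\|\bar U\|+1\}$, let
$\lambda$ be the smallest number with $e^{-\lambda\ell}+2L/\lambda\le\frac12$,
and let $\eps_T=\frac14e^{-\lambda T}$. Suppose that
$\|\eta^{k-1}\|_\lambda\le\eps_T$. As long as $|E^k|\le1$, \eqref{eq:basic}
gives $|E^k|\le\frac12$. By continuity $u^k$ is defined on $[0,T]$, and then
$\|\eta^k\|_\lambda\le\frac12\|\eta^{k-1}\|_\lambda$. We conclude by induction.

(iii) The iterates are defined on $[0,T]$ by Lemma \ref{lem:wp}. Choose $k_0$
such that $M_k>\|\bar u\|_{C^1}$ for $k\ge k_0$. For these $k$, the function
$\bar u$ also solves the problem with $f_k,g_k^\pm$, and $\bar U$ is unchanged.
With $e=u^k-\bar u$, we have $|\partial_\pm e|\le2K_k|E^k|$ and
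\[
\bigl|(g_k^\pm)'(u^k)\,\partial_\mp u^k-(g_k^\pm)'(\bar u)\,\partial_\mp\bar u\bigr|
\le K_k\bigl(|\partial_\mp e|+|\partial_\mp\bar u|\,|e|\bigr).
\]
Hence Lemma \ref{lem:basic} applies to steps $k_0,\dots,k$ with $L=CK_k^2$. For
large $k$ we may take $\lambda=k/T$, and we obtain
\[
\|E^k\|\le2e^k\Bigl(e^{-k\ell/T}+\frac{2CTK_k^2}{k}\Bigr)^{k-k_0}\|\eta^{k_0-1}\|\longrightarrow0 .
\]
In particular $u^k$ is bounded, so that $g_k^\pm(u^k)=g^\pm(u^k)$ for large $k$,
and $u^k\to\bar u$ in $C^1$. The cut-off is then inactive for large $k$. For
the last assertion we take $f_k=f$ and $g_k^\pm=g^\pm$.

(iv) In the coordinates $t\pm x$, the equation for $U^+$ is an ordinary
differential equation whose right-hand side is $C^1$ in the parameter $t+x$,
because $u$ and $U^-$ are. If its initial and boundary values are in $H^1$,
then $U^+$ is absolutely continuous in this parameter, and $X=\partial_+U^+$
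satisfies
\begin{equation}\label{eq:X}
\partial_-X=\frac{\partial N^+}{\partial U^+}\,X
+\frac{\partial N^+}{\partial u}\bigl(U^+-g^+(u)\bigr)+\frac{\partial N^+}{\partial U^-}\,N^- .
\end{equation}
The coefficients are smooth functions of $U$ alone. Moreover
$X=N^++2\partial_xU^+$ at $t=0$, and $X=2\partial_tU^+-N^+$ on vertical lines.
The same holds for $\partial_-U^-$. By induction, $X$ belongs to
$L^\infty(0,T;L^2)$ for every iterate, and the data $h_i^{\pm,k}$ are in $H^1$.

Let $\delta_k=\max_{k-I<j\le k}\|E^j\|$. We follow the characteristic of
\eqref{eq:X} backwards from $(x,t)$, lowering the iteration index by one at
each interface, until it reaches $t=0$ or $x=b$. There are at most $I-1$
crossings. At each of them $U^+$ is continuous by \eqref{eq:algo}, so that $X$
jumps by a difference of two values of $N^+$, which is $O(\delta_k)$. At the
foot, $X-\bar X=O(\delta_k)$ for the same reason. Gronwall's lemma gives
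\[
|X^k-\bar X|(x,t)\le C\delta_k\bigl(1+|\partial_x\bar U^+(x+t,0)|\,\mathbf 1_{x+t<b}\bigr).
\]
The right-hand side is $O(\delta_k)$ in $L^\infty(0,T;L^2)$. This controls
$\partial_+^2(u^k-\bar u)$. The derivative $\partial_-^2$ is symmetric, and
$\partial_+\partial_-$ is given by \eqref{eq:wave}.
\end{proof}

\subsection{Two Counterexamples}

Without cut-off, an iterate may blow up although $\bar u$ is global, so that
the time $T_1$ of \cite{HS} has to depend on the guess. Furthermore, the
existence of all the iterates does not imply their convergence.

\begin{proposition}
Let $I=2$, $a_2=0$, $p=q=0$ and $0<T\le\min(|a|,b)$. There is a smooth initial
guess with the following properties; in both cases $\bar u=0$ and $T^*=\infty$.
\begin{enumerate}
\item[(a)] For $f=u^3$ and $g^\pm=0$, the iterate $u_2^1$ blows up before time $T$.
\item[(b)] For $f=0$ and suitable smooth $g^\pm$, all the iterates are defined on
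$[0,T]$, and they form an unbounded sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $h_2^{+,0}=0$ and $h_2^{-,0}=h\ge0$, where $y_1=\frac12Vh$ satisfies
$y_1(T/4)=A>\max(1,16/T)$.

(a) The iteration in Lemma \ref{lem:wp} preserves nonnegativity. Hence
$u=u_2^1$ satisfies $\partial_\pm u\ge0$ and $u(x,t)\ge y_1(t-x)$. In
particular $u(T/4,T/2)\ge A$. We integrate the equation on the characteristic
square with lower vertex $(x,t)$ and upper vertex $(x,t+\tau)$. Since
$u\ge u(x,t)$ on this square,
\[
u(x,t+\tau)\ge u(x,t)+\tfrac14\tau^2u(x,t)^3 .
\]
The lower bound on $u(T/4,\cdot)$ therefore doubles after successive times
$2/A,\,1/A,\dots$, and all the squares lie in $\Omega_2$. The solution ceases
to exist by time $T/2+4/A<T$.

(b) Let $\chi\ge0$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi(u)=u^2$
for $u\ge1$. We set $g^+(u)=-\chi(u)$ and $g^-(u)=\chi(-u)$, and we define
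$y_{k+1}=\frac12V\chi(y_k)$. Substitution in \eqref{eq:algo} shows that
$(u_1^k,u_2^k)$ equals $(0,y_k(t-x))$ for odd $k$ and $(-y_k(t+x),0)$ for even
$k$. The $y_k$ are nondecreasing, and $y_k(t)\ge B\ge1$ implies
$y_{k+1}(t+4/B)\ge2B$. Thus $y_k(T/4+8/A)\ge2^{k-1}A$ for all $k$.
\end{proof}

%=================================================================
\section{The Rate of Convergence}
%=================================================================

We fix $T<T^*$. Let $m^\pm=2$ if the coupling \eqref{eq:coupling} vanishes
identically and $m^\pm=1$ otherwise, and let $m=\frac12(m^++m^-)$. The
reflection coefficients at the interface $a_i$ are
\[
\kappa_i^\pm(t)=\frac12\frac{\partial N^\pm}{\partial U^\mp}(\bar U(a_i,t))\ \text{ if }m^\pm=1,
\qquad
\kappa_i^\pm(t)=\frac14\frac{\partial N^\pm}{\partial u}(\bar U(a_i,t))\ \text{ if }m^\pm=2 .
\]
A \emph{path} is a $1$-Lipschitz function $\gamma$ of time. We define
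\begin{equation}\label{eq:sigma}
\mu_i=|\kappa_i^+\kappa_i^-|^{1/(2m)},\qquad
\sigma(T)=\sup_\gamma\ \sum_{i=2}^I\int_{\{t\in[0,T]:\ \gamma(t)=a_i\}}\mu_i(t)\,dt .
\end{equation}
When $T\le\ell$, and so always for two subdomains,
$\sigma(T)=\max_i\int_0^T\mu_i$. The worst error reduction after $k$ steps is
\[
\varrho_k=\sup\bigl\{\|\eta^k\|/\|\eta^0\|:\ 0<\|\eta^0\|\le\eps_T\bigr\}.
\]
For a sequence $x_k\ge0$ we put
$\Lambda(x_k)=\limsup_k\bigl(\Gamma(mk+1)\,x_k\bigr)^{1/(mk)}$. This quantity
is unchanged by a shift of the index or by a polynomial factor.

\subsection{Reflection and Transmission of the Error}

The error $E^k$ solves the linear system obtained from \eqref{eq:sys} on
replacing $N(U)$ by $AE$, with $A=A^k=\int_0^1DN(\bar U+sE^k)\,ds$. We index
the entries by $0,+,-$. The matrix $A$ is continuous in each subdomain,
$A_{0\pm}=\frac12$, and $A_{\pm\mp}=0$ if $m^\pm=2$. For any such $A$, let
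$\cL_A$ map the incoming to the outgoing interface data of the linear system,
the initial and exterior data being zero. Then $\eta^k=\cL_{A^k}\eta^{k-1}$,
and by superposition
\[
(\cL_A\eta)_i^\pm=\cR_i^\pm\eta_i^\mp+\cT_i^\pm\eta_{i\pm1}^\pm .
\]
The last term is absent if $a_{i\pm1}$ is not an interface. We write
$\bar A=DN(\bar U)$ and $\ell_i^\pm=|a_{i\pm1}-a_i|$.

\begin{lemma}\label{lem:RT}
Let $0<\eps\le1$ and $\|A-\bar A\|\le\eps/2$. There are constants $C,C_\eps$
independent of $A$, and functions $\beta_i^\pm$ with values in $[1/C,C]$, such
that, pointwise in time,
\begin{align}
\bigl|\cR_i^\pm y-\kappa_i^\pm V^{m^\pm}y\bigr|&\le\eps V^{m^\pm}|y|+C_\eps V^{m^\pm+1}|y|,\label{eq:R}\\
\bigl|\cT_i^\pm y(t)-\beta_i^\pm(t)\,y(t-\ell_i^\pm)\bigr|&\le C\,V|y|(t-\ell_i^\pm).\label{eq:T}
\end{align}
\end{lemma}

\begin{proof}
By symmetry it is enough to consider a subdomain $(0,D)$ and the solution
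$(e,e^+,e^-)$ with $e^-(0,\cdot)=y$ and $e^+(D,\cdot)=0$. The reflected signal
is $e^+(0,\cdot)$ and the transmitted signal is $e^-(D,\cdot)$. Let $J=V|y|$,
and let $\Phi(\xi)$ be the supremum of $|e|+|e^+|$ over $t-x\le\xi$. Along the
characteristics of $e^-$ the quantity $t-x$ is constant, whence
$|e^-|\le C(|y|+\Phi)(t-x)$. Along those of $e$ and $e^+$ it increases with
speed $1$ and $2$, whence $\Phi(\xi)\le C\int_{-D}^\xi(|y|+\Phi)$. Gronwall's
lemma gives $\Phi\le CJ$, and therefore
\[
e^-(x,t)=y(t-x)\exp\Bigl(\int_0^xA_{--}(s,t-x+s)\,ds\Bigr)+O\bigl(J(t-x)\bigr).
\]
This proves \eqref{eq:T}, and also
$e^-(x,t)=y(t-x)+O\bigl(x|y(t-x)|+J(t-x)\bigr)$. Next,
\begin{equation}\label{eq:out}
e^+(0,t)=\int_0^{t/2}\mathbf 1_{x\le D}\,\bigl(A_{+0}e+A_{++}e^++A_{+-}e^-\bigr)(x,t-x)\,dx .
\end{equation}
By uniform continuity of $\bar A$, each entry satisfies
$|\mathbf 1_{x\le D}A(x,t-x)-\bar A(0,t)|\le\eps+C_\eps x$. We also have
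\[
\int_0^\infty F(t-2x)\,dx=\tfrac12VF(t),\qquad \int_0^\infty xF(t-2x)\,dx=\tfrac14V^2F(t).
\]
If $m^+=1$, the first two terms in \eqref{eq:out} contribute $O(V^2|y|)$, and
the third gives \eqref{eq:R}. If $m^+=2$, then $A_{+-}=0$, and a second use of
Gronwall's lemma gives $|e^+(x,t)|\le C\,VJ(t-x)$. Integrating the equation for
$e$ in time, we find
\[
e(x,t)=\tfrac12Vy(t-x)+O\bigl(xJ(t-x)+VJ(t-x)\bigr).
\]
The second term in \eqref{eq:out} now contributes $O(V^3|y|)$, and the first
gives \eqref{eq:R}.
\end{proof}

\subsection{Upper and Lower Bounds}

\begin{theorem}\label{th:rate}
\begin{enumerate}
\item[(a)] In all the cases of Theorem \ref{th:conv}, for every $\sigma>\sigma(T)$
there is $C$ such that
\[
\|u^k-\bar u\|_{C^1}\le C\,\frac{\sigma^{mk}}{\Gamma(mk+1)} .
\]
The same bound holds in $V_2$ for the data of part (iv). Moreover
$\Lambda(\varrho_k)\le\sigma(T)$.
\item[(b)] If $\kappa_i^+\kappa_i^-$ has no zero in $(t_0,t_1)\subset(0,T)$ and
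$t_1-t_0\le2\ell$, then $\Lambda(\varrho_k)\ge\int_{t_0}^{t_1}\mu_i$.
\item[(c)] Suppose that no $\kappa_i^\pm$ vanishes in $(0,T)$. If $T\le\ell$, or if
all the $\kappa_i^\pm$ have the same sign, then $\Lambda(\varrho_k)=\sigma(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Fix $\eps\in(0,1]$, and let $\tilde\kappa_i^\pm=|\kappa_i^\pm|+2\eps$ and
$\tilde\mu_i=(\tilde\kappa_i^+\tilde\kappa_i^-)^{1/(2m)}$. Let
$\phi_i(t)-\eps t$ be the supremum \eqref{eq:sigma} on $[0,t]$, computed with
the $\tilde\mu_j$ and restricted to the paths with $\gamma(t)=a_i$. Prolonging
a path, we see that
\begin{equation}\label{eq:phi}
\phi_i(t)\ge\phi_i(\tau)+\int_\tau^t\tilde\mu_i\quad(\tau\le t),\qquad
\phi_i(t)\ge\phi_{i\pm1}(\tau)+\eps\ell\quad(\tau\le t-\ell_i^\pm).
\end{equation}
For large $z$ we introduce the weights
\[
\omega_i^\pm=\bigl(\tilde\kappa_i^\pm\bigr)^{1/2}(z\tilde\mu_i)^{-m^\pm/2}e^{z\phi_i},
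\quad\text{for which}\quad
\tilde\kappa_i^\pm(z\tilde\mu_i)^{-m^\pm}\omega_i^\mp=z^{-m}\omega_i^\pm .
\]
The first inequality in \eqref{eq:phi} and the continuity of
$\tilde\kappa_i^\pm$ give, for each $j\ge1$ and uniformly in $t$,
\[
V^j\omega_i^\mp\le(1+o(1))(z\tilde\mu_i)^{-j}\omega_i^\mp\qquad(z\to\infty).
\]
Suppose that $|\eta_i^\pm|\le\omega_i^\pm$ for all components and that
$\|A-\bar A\|\le\eps/2$. By Lemma \ref{lem:RT} and the second inequality in
\eqref{eq:phi}, for all large $z$,
\[
|(\cL_A\eta)_i^\pm|\le
\Bigl(\frac{|\kappa_i^\pm|+\eps+o(1)}{|\kappa_i^\pm|+2\eps}\,z^{-m}+C_\eps e^{-z\eps\ell}\Bigr)\omega_i^\pm
\le z^{-m}\omega_i^\pm .
\]
Since the iterates converge, there is $k_0$ such that $\|A^k-\bar A\|\le\eps/2$
for $k>k_0$. With $\phi^*=\max_i\phi_i(T)$ we deduce
\[
\|\eta^k\|\le C_\eps z^{1/2}e^{z\phi^*}z^{-m(k-k_0)}\|\eta^{k_0}\| .
\]
The choice $z=mk/\phi^*$ and Stirling's formula give
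$\Lambda(\|\eta^k\|)\le\phi^*$, and $\phi^*\le\sigma(T)+o(1)$ as $\eps\to0$. We
pass to $u^k-\bar u$ by \eqref{eq:basic} and Theorem \ref{th:conv}(iv).
Finally, the proof of Theorem \ref{th:conv}(ii) shows that $k_0$ is uniform for
$\|\eta^0\|\le\eps_T$, and that $\|\eta^{k_0}\|\le C\|\eta^0\|$. This gives the
bound on $\varrho_k$.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
Let $\cL=\cL_{\bar A}$. When the initial error is $\delta\eta$ and
$\delta\to0$, each $A^j$ tends to $\bar A$, so that $\eta^k/\delta\to\cL^k\eta$.
Hence $\|\cL^k\|\le\varrho_k$. We shall bound the resolvent of $\cL$ from below.

The case $T\le\ell$ of (c) follows from (a) and (b). For (b), let $\mathcal I$
consist of the given index $i$. For the remaining case of (c), let $\mathcal I$
contain all interfaces. By continuity we may work on a compact subinterval
$[t_0,t_1]$ of the given open interval. There are then signs $s^\pm$ such that,
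for small $\eps$,
\[
\uk_i^\pm:=s^\pm\kappa_i^\pm-2\eps\ge\eps\quad\text{on }[t_0,t_1],\qquad i\in\mathcal I .
\]
Below, constants may depend on $\eps$ but not on the large parameter $z$.

\emph{Step 1: a resolvent equation.}
Let $h(t)=(t-t_0)_+e^{\eps z(t-t_0)}$, so that $Vh\le h/(\eps z)$. Let
$\mathbf h$ have both components equal to $h$ for $i\in\mathcal I$, and zero
otherwise. Choose $\zeta\in\mathbb C$ with $\zeta^2=s^+s^-z^{2m}$, taking
$\zeta=z^m$ if $s^+=s^-$. Let $\mathcal D$ multiply the components with
superscript $-$ by $s^+z^{m^+}/\zeta$. By part (a), the series
\begin{equation}\label{eq:series}
w=\mathcal D^{-1}\sum_{k\ge0}\zeta^k\cL^k\mathcal D\mathbf h
\end{equation}
converges. Its sum vanishes for $t\le t_0$, and on $[t_0,t_1]$ it satisfies
\begin{equation}\label{eq:res}
w_i^\pm=F_i^\pm+s^\pm z^{m^\pm}\cR_i^\pm w_i^\mp,\qquad
F_i^\pm=h+z^m\cT_i^\pm w_{i\pm1}^\pm,\qquad i\in\mathcal I .
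\end{equation}
In case (b) the term $\cT_i^\pm w_{i\pm1}^\pm$ is zero, because by \eqref{eq:T}
a signal needs a time $2\ell$ to return to $a_i$. We omit it in that case.
Since \eqref{eq:res} is a real Volterra system, $w_i^\pm$ is real.

\emph{Step 2: positivity.}
We claim that for large $z$, on $[t_0,t_1]$,
\begin{equation}\label{eq:pos}
w_i^\pm\ge0,\qquad Vw_i^\pm\le\frac Czw_i^\pm,\qquad
w_i^\pm\ge h+z^{m^\pm}\uk_i^\pm V^{m^\pm}w_i^\mp+w_{i\pm1}^\pm(\cdot-\ell_i^\pm).
\end{equation}
We advance by steps of length $\ell$. Assume \eqref{eq:pos} up to some time.
Up to that time plus $\ell$, \eqref{eq:T} shows that $\cT_i^\pm w_{i\pm1}^\pm$
lies between two positive constant multiples of
$w_{i\pm1}^\pm(\cdot-\ell_i^\pm)$. Therefore, on the longer interval,
\[
F_i^\pm\ge h+w_{i\pm1}^\pm(\cdot-\ell_i^\pm),\qquad VF_i^\pm\le\frac CzF_i^\pm .
\]
We drop the index $i$. As $t\downarrow t_0$ we have $w^\pm\sim h$, so the
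strict inequalities
\begin{equation}\label{eq:strict}
w^\pm>0,\qquad w^\pm>z^{m^\pm}\uk^\pm V^{m^\pm}w^\mp
\end{equation}
hold just after $t_0$. Suppose that they hold on $(t_0,t')$. On $[t_0,t']$ we
then have $w^\pm\ge\eps^2z^{2m}V^{2m}w^\pm$. For $j=1,2$, H\"older's inequality
for the measure $(t-\tau)^{j-1}w^\pm(\tau)\,d\tau$ gives
\begin{equation}\label{eq:holder}
V^{j+1}w^\pm\le C\,(V^jw^\pm)^{1-\frac1{2m}}(V^{j+2m}w^\pm)^{\frac1{2m}}\le\frac Cz\,V^jw^\pm .
\end{equation}
We insert this in \eqref{eq:R} and \eqref{eq:res}. For $z$ large, independently
of $t'$, we obtain on $[t_0,t']$
\begin{equation}\label{eq:two}
F^\pm+z^{m^\pm}\uk^\pm V^{m^\pm}w^\mp\le w^\pm\le F^\pm+Cz^{m^\pm}V^{m^\pm}w^\mp .
\end{equation}
Since $F^\pm(t')>0$, the inequalities \eqref{eq:strict} still hold at $t'$.
Hence they hold on the whole of the longer interval, and so do
\eqref{eq:holder} and \eqref{eq:two}. These imply \eqref{eq:pos}.

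\emph{Step 3: growth.}
Let $P_i$ be the geometric mean of the $2m$ functions $V^jw_i^\mp$,
$1\le j\le m^\pm$. By \eqref{eq:pos}, the product of their logarithmic
derivatives is at least $z^{2m}\uk_i^+\uk_i^-$. The inequality of arithmetic
and geometric means gives
\[
P_i'\ge z\,\underline\mu_i\,P_i,\qquad \underline\mu_i=(\uk_i^+\uk_i^-)^{1/(2m)} .
\]
Let $t_0<s<t$. We have $P_i(s)\le C\max_\pm Vw_i^\pm(s)$. By \eqref{eq:pos},
each $V^jw_i^\pm(t)$, $j=1,2$, is at least $c\max_\pm Vw_i^\pm(s)$, with $c>0$
depending on $t-s$ but not on $z$. Together with
$Vw_i^\pm\ge Vw_{i\pm1}^\pm(\cdot-\ell_i^\pm)$, this yields
$P_i(t)\ge c\,P_{i\pm1}(s)$ whenever $t_0<s<t-\ell_i^\pm$. We now set
\[
\psi_i(t)=\sup_{t_0<s<t}\ \liminf_{z\to\infty}z^{-1}\log P_i(s).
\]
Since $w_i^\pm\ge t-t_0$, we have $\psi_i\ge0$. We have just proved that, at
times after $t_0$,
\[
\psi_i(t)\ge\psi_i(s)+\int_s^t\underline\mu_i\quad(s\le t),\qquad
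\psi_i(t)\ge\psi_{i\pm1}(t-\ell_i^\pm).
\]
A path changes interface finitely many times, and each passage from $a_{i\pm1}$
to $a_i$ takes at least the time $\ell_i^\pm$. Consequently
$\max_i\psi_i(t_1)\ge\underline\sigma$, where $\underline\sigma$ is the
supremum \eqref{eq:sigma} computed on $[t_0,t_1]$ with the $\underline\mu_i$,
$i\in\mathcal I$.

\emph{Step 4: conclusion.}
If $\Lambda'>\Lambda(\varrho_k)$, then \eqref{eq:series} and the growth of the
Mittag-Leffler function give
\[
\|w\|\le Cz^{1/2}e^{\eps zT}\sum_{k\ge0}\frac{(\Lambda'z)^{mk}}{\Gamma(mk+1)}
\le Cz^{1/2}e^{(\Lambda'+\eps T)z}.
\]
Thus $\underline\sigma\le\Lambda'+\eps T$. We let $\eps\to0$, and then let
$[t_0,t_1]$ exhaust the given open interval.
\end{proof}

\subsection{Optimality of the Nonlinear Transmission Conditions}

Let $f=f_1(u)+f_2(u)\partial_tu+f_3(u)\partial_xu$. For the choice
\eqref{eq:gstar} we have $N^\pm=f_1(u)+\alpha^\pm(u)(U^\pm-g_*^\pm(u))$. Hence
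$m=2$ and $\kappa_i^\pm=\frac14c^\pm(a_i,\cdot)$, where
\[
c^\pm=f_1'(\bar u)+\alpha^+(\bar u)\alpha^-(\bar u)+(\alpha^\pm)'(\bar u)\,\partial_\pm\bar u .
\]
These are, up to normalization, the Laplace invariants of the linearized
equation. When they do not vanish, no choice of $g^\pm$ has a higher factorial
order than \eqref{eq:gstar}, and essentially no other choice has the same order.

\begin{corollary}
Let $Q=\limsup_k\bigl((2k)!\,\varrho_k\bigr)^{1/k}$. For $g^\pm=g_*^\pm$ we have
$Q\le\sigma(T)^2<\infty$. For arbitrary $g^\pm$, suppose that $c^+c^-\ne0$ at a
point $(a_i,t_*)$ of an interface, with $0<t_*<T$. Then $Q>0$, and $Q=\infty$
unless $(g^\pm)'=(g_*^\pm)'$ at $\bar u(a_i,t_*)$ for both signs.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{th:rate}(a). For the second, let
$\theta^\pm(t)=(g^\pm-g_*^\pm)'(\bar u(a_i,t))$, which is the value of
\eqref{eq:coupling} on the interface. Near $t_*$ we choose an interval
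$[t_0,t_1]$, shorter than every subdomain, on which $c^+c^-\neq0$ and each
$\theta^\pm$ either has no zero or vanishes identically. We can require the
first alternative whenever $\theta^\pm(t_*)\ne0$.

For data carried by $a_i$ and vanishing before $t_0$, the operator $\cL$ is
computed up to time $t_1$ by solving the linearized wave equation on both sides
of $a_i$, with the operators $\partial_\pm+(g^\pm)'(\bar u)$ at $x=a_i$. No
other boundary is reached. It is therefore unchanged if, keeping $\bar u$, we
replace $g^\pm$ by $g_*^\pm$ for those signs for which $\theta^\pm\equiv0$.
After this replacement each $\kappa_i^\pm$ equals $\frac12\theta^\pm$ or
$\frac14c^\pm$ and has no zero. The proof of Theorem \ref{th:rate}(b) uses only
this restriction of $\cL$. It gives
$\limsup(\Gamma(m'k+1)\varrho_k)^{1/k}>0$ for the new order $m'\le2$, and
$m'\le\frac32$ if one of $\theta^\pm(t_*)$ is nonzero.
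\end{proof}

The experiments of \cite[Section 7]{HS} use two subdomains. For $f=u^3$ and
$g^\pm=0$, we find $m=2$ and
$\sigma(T)=\frac{\sqrt3}2\int_0^T|\bar u(a_2,t)|\,dt$. For $f=u^2\partial_xu$
and $g^\pm=\pm\delta u^3$, we find $m=2$ if $\delta=\frac16$, and otherwise
\[
m=1,\qquad \sigma(T)=\frac32\,\Bigl|\delta-\frac16\Bigr|\int_0^T\bar u(a_2,t)^2\,dt .
\]
This accounts for the minimum of the error observed there at $\delta=\frac16$.

%=================================================================
\section{Several Dimensions and Defocusing Equations}
%=================================================================

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, divided into finitely
many disjoint Lipschitz subdomains $\Omega_i$ with outer normals $n_i$. Cross
points are allowed. Almost every point of $\partial\Omega_i$ lies either on
$\partial\Omega$ or on exactly one other $\partial\Omega_j$, where $n_j=-n_i$.
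We consider
\begin{equation}\label{eq:multi}
\partial_t^2u-\Delta u=f_0(u,\partial_tu,\nabla u)-W'(u),\qquad
\cB_iu=\partial_tu+g(u)+(\nabla u+G(u))\cdot n_i .
\end{equation}
For $d=1$ these are the previous operators, with $g^\pm=g\pm G$. We assume that
$f_0$ is globally Lipschitz, that $g$ and $G$ are $C^2$ with bounded first and
second derivatives, and that $W\in C^3$ satisfies
\[
|W''(u)|\le C(1+|u|^\nu),\qquad \nu\ge0,\quad \nu(d-2)\le2 .
\]
The equation is called \emph{defocusing} if $W\ge0$ and
$|uW'(u)|\le C(1+W(u))$. Examples are $W'=u^{2n+1}$ for $d\le2$, and $W'=u^3$
for $d=3$.

Let $\bar u\in C^1(\overline\Omega\times[0,T])$ be a solution with
$\cB_i\bar u=0$ on $\partial\Omega$. The iterate $u_i^k$ solves
\eqref{eq:multi} in $\Omega_i$, with the initial data of $\bar u$ and with
$\cB_iu_i^k=h_i^{k-1}$ on $\partial\Omega_i$. The data are zero on
$\partial\Omega$, and on $\partial\Omega_i\cap\partial\Omega_j$ they are
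updated by
\[
h_j^k=\cB_ju_i^k=2\bigl(\partial_tu_i^k+g(u_i^k)\bigr)-h_i^{k-1}.
\]
Here we use weak solutions in
$X_i=C([0,T];H^1(\Omega_i))\cap C^1([0,T];L^2(\Omega_i))$ whose trace lies in
$H^1(0,T;L^2(\partial\Omega_i))$. The guess is any family in $L^2$. We set
$e_i^k=u_i^k-\bar u$, $\eta_i^k=h_i^k-\cB_i\bar u$ and
$|\eta|_t^2=\sum_i\int_0^t\int_{\partial\Omega_i}\eta_i^2$.

\begin{theorem}\label{th:multi}
Suppose that the equation is defocusing, or that $|\eta^0|_T$ is small enough.
Then the iterates are uniquely defined on $[0,T]$, $u_i^k\to\bar u$ in $X_i$,
and
\begin{equation}\label{eq:sum}
\sup_{t\le T}\ \sum_{k\ge1}\sum_i\Bigl(\|e_i^k(t)\|_{H^1}^2+\|\partial_te_i^k(t)\|_{L^2}^2\Bigr)\le C\,|\eta^0|_T^2 .
\end{equation}
\end{theorem}

Arbitrary smooth $f,g,G$ enter the defocusing case, with $W=0$, once they are
cut off outside a ball containing the range of
$(\bar u,\partial_t\bar u,\nabla\bar u)$. Unlike \eqref{eq:cut}, this cut-off
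requires a bound on $\bar u$.

\begin{proof}
We use the classical fact, proved by the Galerkin method, that the problem
$\partial_t^2u-\Delta u=F$, $\partial_tu+\partial_{n_i}u=H$, with $F,H\in L^2$
and initial data in $H^1\times L^2$, has a unique solution in the above class,
bounded by the norms of the data. The map $u\mapsto W'(u)$ is Lipschitz from
bounded sets of $H^1$ to $L^2$, by the Sobolev inequality. The maps $g$ and $G$
are Lipschitz from $H^1(\Omega_i)$ to $L^2(\partial\Omega_i)$. A contraction on
short intervals therefore gives a unique solution of each subproblem, which
continues as long as its energy norm is bounded.

\emph{Step 1: the energy inequality.}
Omitting the indices, we write $[g]=g(u)-g(\bar u)$, and likewise for the other
functions. The pair $Z=(w,\bv)=(\partial_te+[g],\nabla e+[G])$ vanishes at
$t=0$ and satisfies
\[
\bigl(\partial_tw-\operatorname{div}\bv,\ \partial_t\bv-\nabla w\bigr)=S:=
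\bigl(-[W']+[f_0]+\partial_t[g]-\operatorname{div}[G],\ \partial_t[G]-\nabla[g]\bigr).
\]
Since $\bar u$ is $C^1$, all the terms of $S$ except $[W']$ are bounded
pointwise by $C(|e|+|Z|)$. On $\partial\Omega_i$ we have
$w+\bv\cdot n_i=\eta_i^{k-1}$, and on $\partial\Omega_i\cap\partial\Omega_j$ we
have $w-\bv\cdot n_i=\eta_j^k$. After mollification in time, $w$ is in
$H^1(\Omega_i)$ and $\operatorname{div}\bv$ is in $L^2(\Omega_i)$. We apply
Green's formula, use $4w\,\bv\cdot n=(w+\bv\cdot n)^2-(w-\bv\cdot n)^2$, remove
the mollifier, and sum over $i$. With norms in $L^2(\Omega)$, this gives
\begin{equation}\label{eq:energy}
\tfrac12\|Z^k(t)\|_{L^2}^2+\tfrac14|\eta^k|_t^2\le\tfrac14|\eta^{k-1}|_t^2+\int_0^t(S^k,Z^k)_{L^2}\,d\tau .
\end{equation}

\emph{Step 2: proof of \eqref{eq:sum}.}
In the defocusing case, let $\Pi=[W]-W'(\bar u)e+Be^2$. For $B$ large,
$\Pi\ge e^2+\mathbf 1_{|e|\ge1}W(u)$. We compute
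\[
\partial_t\Pi=[W']\,\partial_te+\bigl([W']-W''(\bar u)e\bigr)\partial_t\bar u+2Be\,\partial_te .
\]
The first term cancels the corresponding part of $-[W']w$ in \eqref{eq:energy}.
For what remains we use
\[
\bigl|[W']-W''(\bar u)e\bigr|+\bigl|[W']\,[g]\bigr|\le C\,\Pi .
\]
This follows from Taylor's formula if $|e|\le1$, and from
$(1+|u|)|W'(u)|\le C(1+W(u))$ if $|e|\ge1$. Hence
$\cE^k=\int_\Omega(\frac12|Z^k|^2+\Pi^k)$ satisfies
\begin{equation}\label{eq:rel}
\cE^k(t)+\tfrac14|\eta^k|_t^2\le\tfrac14|\eta^{k-1}|_t^2+C\int_0^t\cE^k ,
\end{equation}
with $C$ independent of $k$. Summing over $k\le K$ and applying Gronwall's
lemma, we get $\sum_{k\le K}\cE^k(t)\le\frac14e^{Ct}|\eta^0|_T^2$. By induction
on $K$ no iterate blows up, and \eqref{eq:sum} follows.

For a small guess we take $\Pi=e^2$. As long as $\|e\|_{H^1}\le1$ we have
$\|[W']\|_{L^2}\le C\|e\|_{H^1}$, and \eqref{eq:rel} holds again. If
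$|\eta^0|_T$ is small, the resulting bound keeps $\|e\|_{H^1}\le\frac12$, and
we conclude by continuity.

\emph{Step 3: uniformity in time.}
By \eqref{eq:sum}, the sequences $Z^k$ and $S^k$ are square summable in
$L^2(\Omega\times(0,T))$. Let $J_\delta$ be the convolution in time with a
mollifier supported in $(0,\delta)$. The relations leading to \eqref{eq:energy}
are linear in $(Z,S,\eta)$ and commute with $J_\delta$. We may therefore apply
\eqref{eq:energy} to $(1-J_\delta)Z^k$. Summation and Gronwall's lemma give
\[
\sup_{k,t}\|(1-J_\delta)Z^k(t)\|_{L^2}^2\le C\,|(1-J_\delta)\eta^0|_T^2
+C\sum_k\|(1-J_\delta)S^k\|_{L^2(\Omega\times(0,T))}^2 ,
\]
which tends to zero with $\delta$. For fixed $\delta$,
$\sup_t\|J_\delta Z^k(t)\|_{L^2}\le C_\delta\|Z^k\|_{L^2(\Omega\times(0,T))}\to0$.
Thus $Z^k\to0$ uniformly in time. So does $e^k=V\partial_te^k$ in $L^2$, by
\eqref{eq:sum}. This is convergence in $X_i$.
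\end{proof}

\begin{corollary}\label{cor:defoc}
Let $d=1$, and let the equation be smooth and defocusing in the above sense.
For every initial guess of Section 2 and every $T<T^*$, the algorithm without
cut-off converges in $C^1$, and the bounds of Theorem \ref{th:rate}(a) hold.
\end{corollary}

\begin{proof}
By \eqref{eq:sum}, the weak iterates are uniformly bounded. We modify $W$
outside an interval containing their range and that of $\bar u$, so that $W'$
becomes globally Lipschitz. By uniqueness this does not change the iterates.
The last assertion of Theorem \ref{th:conv}(iii) now applies.
\end{proof}

%=================================================================
\section{Convergence of the Discrete Algorithm}
%=================================================================

The explicit scheme of \cite[Section 5]{HS} is shown to converge in
\cite[Theorem 6.3]{HS} under an additional inequality, which is checked there
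only for $g^\pm=0$. On a fixed mesh no such hypothesis is needed. We use two
features of that scheme. First, away from the interfaces, a value at time level
$n+1$ is a smooth function of the levels up to $n$ of the same iterate. Second,
let $Y$ be the value at an interface node at level $n+1$. The incoming and
outgoing discrete operators at level $n$ are then
\[
c_n\Bigl(1+\frac{\Delta x}{\Delta t}\Bigr)Y\qquad\text{and}\qquad c_n\Bigl(1-\frac{\Delta x}{\Delta t}\Bigr)Y,
\]
plus smooth functions of the levels up to $n$. Here $c_0=1/\Delta t$, and
$c_n=1/(2\Delta t)$ for $n\ge1$.

\begin{proposition}
Let $\theta_0=|\Delta x-\Delta t|/(\Delta x+\Delta t)$ and $\theta_0<\theta<1$.
For any smooth $f$ and $g^\pm$, any number of time steps and any initial guess,
the discrete iterates converge, with an error $O(\theta^k)$.
\end{proposition}

\begin{proof}
Suppose that, on the levels up to $n$, two consecutive iterates differ by
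$O(\theta^k)$. This is true for $n=0$. These levels are then bounded in $k$, so
the smooth functions above are Lipschitz on their range. By the two features,
the largest difference $\delta_k$ at level $n+1$ satisfies
$\delta_k\le\theta_0\delta_{k-1}+C\theta^k$. Hence $\delta_k=O(\theta^k)$, and
we conclude by induction on $n$.
\end{proof}

By \cite[Theorem 5.1]{HS}, if $f$ is affine in $\partial_xu$, the limit is the
discrete solution on the undivided domain.

%=================================================================
\section{Conclusion}
%=================================================================

In one dimension, the algorithm converges on $[0,T]$ exactly when its iterates
are bounded there. A slowly growing cut-off achieves this for every
nonlinearity, every guess and every $T<T^*$, and no cut-off is needed for
Lipschitz or defocusing equations. The decay is factorial, and the nonlinear
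transmission conditions double its order. Global convergence persists in any
dimension, for Lipschitz decompositions.

Three questions remain. The constant $\sigma(T)$ is always an upper bound, but
we have proved it exact only under the sign conditions of Theorem
\ref{th:rate}(c). For $d\ge2$ we have no rate beyond \eqref{eq:sum}. Finally,
the constants in Section 7 are not uniform in the mesh.

\end{document}
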